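\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\db}{\bar{\mathfrak{d}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gld}{\mathfrak{gl}\,\dd}
\newcommand{\spd}{\mathfrak{sp}\,\db}
\newcommand{\cspd}{\mathfrak{csp}\,\db}
\newcommand{\Wd}{W(\dd)}
\newcommand{\Kd}{K(\dd,\theta)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
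\newcommand{\cW}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\di}{\mathrm{d}}
\newcommand{\diru}{\mathrm{d}^{\mathrm{R}}}
\newcommand{\ti}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Irreducible Modules over Lie Pseudoalgebras of Type $K$]
{Irreducible Modules over Lie Pseudoalgebras of Type $K$. \\
A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The contact Lie pseudoalgebras $K(\dd,\theta)$ form one of the four primitive series of finite simple Lie pseudoalgebras. Bakalov, D'Andrea and Kac proved that their finite irreducible modules are the irreducible tensor modules and the images of the differentials in the twisted contact pseudo de Rham complexes. We give a short proof of this theorem, which does not require a classification of singular vectors. It rests on one operator $\Psi$, defined on every conformal module over the Lie algebra of formal contact vector fields. In an induced module, $\Psi$ kills all vectors of positive degree, and its image lies in every nonzero submodule. Applying two vector fields to this image singles out the members of the complex, and the same computation shows that the differentials have irreducible images.
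\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

Let $\dd$ be a finite-dimensional Lie algebra and $H=\cU(\dd)$ its universal enveloping algebra. A \emph{Lie pseudoalgebra} over $H$ is an $H$-module $L$ with an $H$-bilinear bracket $L\ot L\to(H\ot H)\ot_H L$, subject to versions of the Lie algebra axioms. Bakalov, D'Andrea and Kac \cite{BDK} found all simple Lie pseudoalgebras that are \emph{finite}, i.e., finitely generated over $H$. They arise, by a current construction, from the simple finite-dimensional Lie algebras and from four primitive series $W$, $S$, $H$, $K$. The same authors classified the finite irreducible modules for types $W$ and $S$ in \cite{BDK1}, for type $K$ in \cite{BDK2}, and for type $H$ in \cite{BDK3}; the non-primitive case is treated in \cite{D}. For the corresponding Lie algebras of formal vector fields, such results go back to Rudakov \cite{R1,R2} and, in the contact case, to an announcement of Kostrikin \cite{Ko}. See also \cite{Ho} for contact algebras in positive characteristic.

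This paper concerns the pseudoalgebra $\Kd$ attached to a contact form $\theta$ on a Lie algebra $\dd$ of dimension $2N+1$. Put $\db=\ker\theta$. To a $\dd$-module $\Pi$ and a $\cspd$-module $U$ one associates a \emph{tensor module} $\cV(\Pi,U)$. For each $\Pi$, there are $2N+2$ tensor modules that fit into an analog of Rumin's complex \cite{Ru}. The main theorem of \cite{BDK2} (Theorem 9.2 there) says that every finite irreducible $\Kd$-module is a tensor module or the image of a differential in one of these complexes, and it lists the modules without repetition. We reprove it in full as Theorem~\ref{tmain}.

The proof in \cite{BDK2} has two main stages. In the first (Section 7), every nonzero proper submodule of $\cV(\Pi,U)$ is shown to contain certain vectors of second order, known only modulo terms of lower order. This restricts the action of $\spd$ on $U$, but not the action of the center of $\cspd$. The second stage (Section 8) finds all singular vectors, once their degree has been bounded by two. It has separate arguments for a trivial $\spd$-action, for degree one and for degree two, and the last of these uses a computer-checked formula for reordering fourfold products in $H$.

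Our observation is that the first stage can be made exact, and that the second is then unnecessary. We first pass to the Lie algebra $\cK$ of formal contact vector fields, written in Darboux coordinates $t,z_1,\dots,z_{2N}$. The structure constants of $\dd$ disappear, and tensor modules become graded induced modules $M(U)$. Let $L_f$ be the field with generating function $f$. The polynomials $f$ form the graded dual of the enveloping algebra of the negative part of $\cK$, and dual bases $\{a_\nu\}$, $\{f_\nu\}$ give an operator
\begin{equation*}
\Psi=\sum_\nu a_\nu L_{f_\nu}\,.
\end{equation*}
For formal reasons, $\Psi$ vanishes on $M(U)$ in positive degrees, and $\Psi U$ lies in every nonzero submodule. The one computation needed after that is the action of $L_{z_1^4}$ and $L_{t^2}$ on $\Psi U$ (Lemma~\ref{lcomp}). It yields both the irreducibility criterion and the irreducibility of the images. The list of singular vectors comes out at the end, as a corollary.

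Several ingredients are taken from earlier work. Extracting elements of a submodule as coefficients of the pseudoaction is the method of \cite{BDK1,BDK2}, and Lemma~\ref{lmin} is an exact version of \cite[Corollary 7.1]{BDK2}. The coefficient $2N+2-c$ in \eqref{epsi} and the quadratic equation in Lemma~\ref{lcomp} occur in \cite[Section 8.3]{BDK2}, where they are derived under the assumption that a singular vector of degree two exists. The statements of Sections~\ref{sann}--\ref{srumin} are essentially contained in \cite{BDK2}, which uses the link with $\cK$ to deduce Kostrikin's theorem; we prove them here without structure constants. For the contact superconformal algebras, Hu and L\"u \cite{HL} recently obtained, by a different method, a simplicity criterion with quadratic relations analogous to those in Lemma~\ref{lcomp}.

No result of \cite{BDK2} or \cite{Ko} is used in the proofs. Apart from textbook material and the formal Darboux theorem, we rely only on the general facts stated in Section~\ref{sprel}. The base field $\kk$ is algebraically closed of characteristic $0$, and $N\ge1$. Modules denoted by $\Pi$, $U$ or $R$ are finite dimensional, except in Remark~\ref{rinf}.

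\section{Preliminaries}\label{sprel}

Here we fix the notation and state the results that will be quoted.

\subsection{Contact forms and the Lie algebra $\cspd$}

Let $\theta\in\dd^*$, and put $\omega(a\wedge b)=-\theta([a,b])$. Thus $\omega=\di_0\theta$, where $\di_0$ is the Chevalley--Eilenberg differential of $\ext^\bullet\dd^*$. We assume that $\theta$ is a \emph{contact form}, i.e., $\theta\wedge\omega^N\ne0$. Then $\omega$ is nondegenerate on $\db=\ker\theta$, and its kernel in $\dd$ is spanned by a vector $\pd_0$ with $\theta(\pd_0)=-1$. Choose bases $\{\pd_i\}$ and $\{\pd^i\}$ of $\db$ with $\omega(\pd^i\wedge\pd_j)=\delta^i_j$. Let $\eta^0,\dots,\eta^{2N}\in\dd^*$ be dual to $\pd_0,\dots,\pd_{2N}$.

Set $\cspd=\spd\oplus\kk I$, where $I$ is the identity of $\db$. An irreducible $\cspd$-module will be written as $U=(R,c)$, where $R$ is an irreducible $\spd$-module and $I$ acts as $c\in\kk$. For $0\le p\le N$, let $R(\pi_p)$ be the irreducible $\spd$-module with highest weight $\pi_p=\epsilon_1+\dots+\epsilon_p$. In particular, $R(\pi_0)=\kk$ and $R(\pi_1)=\db$. The next lemma is classical; see \cite[Lectures 17 and 25]{FH}.

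\begin{lemma}\label{lsp}
{\rm(i)} Suitably normalized, the Casimir element of\/ $\spd$ acts on $R(\pi_p)$ as $p(2N+2-p)$.

{\rm(ii)} Multiplication by $\omega$, from $\ext^{n-1}\db^*$ to $\ext^{n+1}\db^*$, is injective for $n\le N$ and surjective for $n\ge N$. Its cokernel is $R(\pi_{n+1})$ for $-1\le n<N$, and its kernel is $R(\pi_{2N+1-n})$ for $N<n\le 2N+1$.
\end{lemma}

\begin{definition}\label{dexc}
The \emph{exceptional} $\cspd$-modules are
\begin{equation*}
U_p=(R(\pi_p),p)\,,\qquad U_{2N+2-p}=(R(\pi_p),2N+2-p)\,,\qquad 0\le p\le N\,.
\end{equation*}
Thus $U_c$ is defined for integers $0\le c\le 2N+2$ with $c\ne N+1$. For $c\neq 2N+2$ we denote by $c^+$ the next such index: $N^+=N+2$, and $c^+=c+1$ otherwise.
\end{definition}

\subsection{Annihilation algebras}

We write $\Delta(h)=h_{(1)}\ot h_{(2)}$, $S$ and $\varepsilon$ for the coproduct, antipode and counit of any enveloping algebra. The dual $X=H^*$ is an algebra of formal power series in $2N+1$ variables, with its adic topology. The value of $x\in X$ at the origin is $x(0)=\langle x,1\rangle$. The formulas
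\begin{equation*}
\langle hx,g\rangle=\langle x,S(h)g\rangle\,,\qquad
\langle xh,g\rangle=\langle x,gS(h)\rangle
\end{equation*}
make $X$ an $H$-bimodule, on which $\dd$ acts by derivations from both sides.

The \emph{annihilation algebra} of a finite Lie pseudoalgebra $L$ is the topological Lie algebra $\cL=X\ot_H L$. The left action of $\dd$ on $X$ gives a semidirect sum $\ti\cL=\dd\ltimes\cL$. A module over $\cL$ or $\ti\cL$ is \emph{conformal} if each of its vectors is killed by an open subspace of $\cL$. We need the following from \cite[Proposition 9.1 and Lemma 14.4]{BDK}; see also \cite[Section 2.3]{BDK1}.

\begin{proposition}\label{pquote}
{\rm(i)} The categories of $L$-modules and of conformal $\ti\cL$-modules are isomorphic. The action of\/ $\dd$ is the same on both sides, and
\begin{equation}\label{eact}
(x\ot_H w)\,v=\sum_i\langle xf_i,g_{i(1)}\rangle\,g_{i(2)}v_i
\quad\text{when}\quad w*v=\sum_i(f_i\ot g_i)\ot_H v_i\,.
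\end{equation}

{\rm(ii)} Let $V$ be a finite $L$-module in which no nonzero vector is killed by $\cL$. Then the vectors killed by a given open subspace of $\cL$ form a finite-dimensional space.
\end{proposition}

As in \cite{BDK1,BDK2}, an $L$-module is called \emph{irreducible} if it has no nonzero proper submodules and the action of $L$ (equivalently, of $\cL$) is nonzero.

\subsection{The pseudoalgebra $\Wd$ and its tensor modules}\label{swd}

The annihilation algebra of $\Wd=H\ot\dd$ is $\cW=X\ot\dd$. The action $(x\ot a)y=-x(ya)$ identifies it with the Lie algebra of continuous derivations of $X$, i.e., of formal vector fields \cite[Proposition 3.1]{BDK1}. The fields $1\ot\pd_i$ form a frame, so every $\xi\in\cW$ has a value $\xi(0)\in\dd$ at the origin. Elements of $\ext^\bullet\dd^*$ become differential forms with constant coefficients in this frame, and on them the de Rham differential is $\di_0$.

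Identifying $\gld$ with $\dd\ot\dd^*$, define an $H$-linear map
\begin{equation*}
\tau\colon\Wd\to H\ot\gld\,,\qquad
\tau(h\ot a)=h\ot\ad a+\sum_{j=0}^{2N}h\pd_j\ot(a\ot\eta^j)\,.
\end{equation*}
The induced map $\tau\colon\cW\to X\ot\gld$ records how a vector field moves the frame:
\begin{equation}\label{etau}
\tau(x\ot a)\,b=x\ot[a,b]+xb\ot a=[x\ot a,1\ot b]\,,\qquad b\in\dd\,.
\end{equation}

Let $L\subset\Wd$ and $\fp\subset\gld$ be subalgebras with $\tau(L)\subset H\ot\fp$. Let $\Pi$ be a $\dd$-module and $U$ a $\fp$-module. By \cite[Remarks 4.3 and 4.6]{BDK1}, the free $H$-module $\cT(\Pi,U)=H\ot\Pi\ot U$ is an $L$-module with the following action. If $w=\sum f_k\ot a_k\in L$, $\tau(w)=\sum g_l\ot B_l$ and $v\in\Pi\ot U$, then
\begin{equation}\label{etens}
\begin{split}
w*(1\ot v)={}&\sum_k\bigl((f_k\ot1)\ot_H(1\ot a_kv)-(f_k\ot a_k)\ot_H(1\ot v)\bigr)\\
&+\sum_l(g_l\ot1)\ot_H(1\ot B_lv)\,.
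\end{split}
\end{equation}
By \cite[Section 5]{BDK1}, the modules $\cT(\Pi,\ext^n\dd^*)$ form a complex of $\Wd$-modules, the \emph{twisted pseudo de Rham complex}. For $v\in\Pi$ and $\alpha\in\ext^n\dd^*$, its differential is
\begin{equation}\label{ed}
\di(h\ot v\ot\alpha)=h\ot v\ot\di_0\alpha
-\sum_{i=0}^{2N}(h\pd_i\ot v-h\ot\pd_iv)\ot(\eta^i\wedge\alpha)\,.
\end{equation}

\section{The Annihilation Algebra of $\Kd$}\label{sann}

The Lie pseudoalgebra $\Kd$ is the subalgebra $He\subset\Wd$, free of rank one, where
\begin{equation*}
e=1\ot\pd_0-\sum_{i=1}^{2N}\pd_i\ot\pd^i
\end{equation*}
(see \cite[Chapter 8]{BDK}). In this section we realize its annihilation algebra $\cK$ by contact vector fields, and we split off a copy of $\dd$ from $\ti\cK$.

\subsection{Contact vector fields}

A field $\xi\in\cW$ is \emph{contact} if the Lie derivative of $\theta$ along $\xi$ lies in $X\theta$. From now on, $\fp\subset\gld$ is the subalgebra of all $B$ that preserve $\db$ and, for some $s\in\kk$, act on $\db$ by an element of $sI+\spd$ and on $\dd/\db$ by $2s$. Note that $\tr B=(2N+2)s$. We regard $\cspd$-modules as $\fp$-modules through the restriction map $\fp\to\cspd$.

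\begin{lemma}\label{lcont}
The natural map $\cK\to\cW$ is an isomorphism onto the Lie algebra of contact fields. Moreover, $\tau(e)\in H\ot\fp$.
\end{lemma}
\begin{proof}
A field $\xi=x\ot\pd_0+\sum_i x_i\ot\pd^i$ is contact if and only if $\theta([\xi,1\ot\pd_j])=0$ for $1\le j\le 2N$. By \eqref{etau}, this expression equals $-x\pd_j-x_j$. So $\xi$ is contact exactly when it is the image of $x\ot_He$, which proves the first claim.

By \eqref{etau} again, the Lie derivative of a constant form $\alpha$ along $\xi$ is $\tau(\xi)\cdot\alpha$. If $\xi$ is contact, then $\tau(\xi)\cdot\theta=g\theta$ with $g\in X$, and differentiating gives $\tau(\xi)\cdot\omega=g\omega+\di g\wedge\theta$. These equations say that $\tau(\xi)\in X\ot\fp$, with $s=-g/2$. Thus $x\ot_H\tau(e)\in X\ot\fp$ for all $x$. As $X$ is a faithful right $H$-module, $\tau(e)\in H\ot\fp$.
\end{proof}

For $a\in\dd$, let $\ell_a\in\cW$ be the derivation $x\mapsto ax$ of $X$. It commutes with the frame, because the left and right actions commute. Also $(ax)(0)=(xa)(0)$. Hence
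\begin{equation}\label{eell}
\tau(\ell_a)=0\,,\qquad \ell_a(0)=-a\,,
\end{equation}
and in particular $\ell_a$ is contact.

\begin{lemma}\label{lsplit}
The map $a\mapsto\ti a=a-\ell_a$ is an isomorphism from $\dd$ onto a subalgebra $\ti\dd\subset\ti\cK$, and $\ti\cK=\ti\dd\oplus\cK$ is a direct sum of Lie algebras.
\end{lemma}
\begin{proof}
Both $\ad a$ and $\ad\ell_a$ send $x\ot b\in\cW$ to $ax\ot b$, so $\ti a$ commutes with $\cK$. Consequently $[\ti a,\ti b]=[\ti a,b]=[a,b]-[\ell_a,\ell_b]=[a,b]-\ell_{[a,b]}$.
\end{proof}

\subsection{Darboux coordinates}\label{sdarboux}

By the formal Darboux theorem, we can write $X=\kk[[t,z_1,\dots,z_{2N}]]$ in such a way that
$\theta=\di t+\sum_{i=1}^N(z_i\,\di z_{N+i}-z_{N+i}\,\di z_i)$.
Let $\{\,,\}$ be the standard Poisson bracket in the variables $z_i$, with $\{z_i,z_{N+i}\}=1$, and let $E=\sum_i z_i\,\pd/\pd z_i$. The contact fields then have the familiar form
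\begin{equation*}
L_f=(2f-Ef)\,\pd_t+(\pd_tf)\,E+\{f,\cdot\,\}\,,\qquad f\in X\,,
\end{equation*}
and $[L_f,L_g]=L_{[f,g]}$, where
\begin{equation}\label{ebr}
[f,g]=(2f-Ef)\,\pd_tg-(2g-Eg)\,\pd_tf+\{f,g\}\,.
\end{equation}
Since $\theta(L_f)=2f$, we have $L_f=-2f\ot_He$. So $f\mapsto L_f$ is a homeomorphism from $X$ to $\cK$.

Give $t$ weight $2$ and each $z_i$ weight $1$, and let $\cO_r$ be the space of homogeneous polynomials of weight $r$. Put
\begin{equation*}
\fk_j=\{L_f\mid f\in\cO_{j+2}\}\,,\qquad
\cK_n=\prod_{j\ge n}\fk_j\,,\qquad
\fn=\fk_{-2}\oplus\fk_{-1}\,.
\end{equation*}
Then $\ad L_t$ acts on $\fk_j$ as $j$. The subalgebra $\cK_0$ consists of the contact fields vanishing at the origin, and its complement $\fn$ is a Heisenberg algebra.

Evaluation at the origin identifies $\fk_{-1}$ with $\db$. For $\xi\in\cK_0$, equation \eqref{etau} shows that $\tau(\xi)(0)$ sends $\zeta(0)$ to $[\xi,\zeta](0)$ for every $\zeta\in\cW$. Hence the map
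\begin{equation}\label{ek0}
\cK_0\to\cspd\,,\qquad \xi\mapsto\tau(\xi)(0)|_{\db}
\end{equation}
kills $\cK_1$, and on $\fk_0$ it is the adjoint action on $\fk_{-1}$. We use it to identify $\fk_0$ with $\cspd$. Then the $L_{z_iz_j}$ span $\spd$, and $I=-L_t$.

\section{Tensor Modules and Induced Modules}\label{sind}

We now reduce the classification to a question about graded $\cK$-modules, in which neither $\Pi$ nor the bracket of $\dd$ plays a role. In this section $\Pi$ is an irreducible $\dd$-module and $U=(R,c)$ is an irreducible $\cspd$-module.

\subsection{Induced modules}

A vector in a $\cK$-module is \emph{singular} if it is killed by $\cK_1$. Let $\cK_0$ act on $U$ through \eqref{ek0}, and set $M=M(U)=\Ind_{\cK_0}^{\cK}U$. Grade $A=\cU(\fn)=\bigoplus_{r\ge0}A_r$ by placing $\fk_{-j}$ in degree $j$. Then
\begin{equation*}
M=A\ot U=\bigoplus_{r\ge0}M_r\,,\qquad M_r=A_r\ot U\,.
\end{equation*}
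The space $M_r$ is killed by $\cK_{r+1}$, so $M$ is conformal. Since $I$ acts on $M_r$ as $c+r$, all submodules are graded, and a submodule is proper if and only if it meets $M_0=U$ trivially. Therefore $M(U)$ has a unique simple quotient, which we denote by $\overline M(U)$.

We view $\Pi\boxtimes M$ as a module over $\ti\cK=\ti\dd\oplus\cK$. By Burnside's theorem, $\cU(\ti\dd)$ acts on $\Pi$ as the full matrix algebra. Hence the submodules of $\Pi\boxtimes M$ are the spaces $\Pi\boxtimes W$, where $W\subset M$ is a $\cK$-submodule. Likewise, every homomorphism $\Pi\boxtimes M'\to\Pi\boxtimes M$ equals $\id\ot\phi$ for a $\cK$-homomorphism $\phi$.

\subsection{Tensor modules for $\Kd$}

By Lemma~\ref{lcont}, the construction of Section~\ref{swd} applies to $\Kd$ and $\fp$. We use the normalization of \cite{BDK2}.

\begin{definition}\label{dtens}
Let $\Pi'$ be the tensor product of $\Pi$ with the character $a\mapsto\tr\ad a$ of $\dd$. The \emph{tensor module} $\cV(\Pi,U)$ is the $\Kd$-module $\cT(\Pi',(R,c-2N-2))$.
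\end{definition}

In other words, in \eqref{etens} the action of $a\in\dd$ is replaced by $a+\tr\ad a$, and that of $B\in\fp$ by $B-\tr B$.

\begin{proposition}\label{pind}
As a $\ti\cK$-module, $\cV(\Pi,U)\simeq\Pi\boxtimes M(U)$.
\end{proposition}
\begin{proof}
Let $\xi=\sum x_k\ot a_k\in\cK$, and put $a=\xi(0)$, $B=\tau(\xi)(0)$. By \eqref{eact} and \eqref{etens}, in $\cT(\Pi,U)$ we have
\begin{equation*}
\xi(1\ot v)=-a\ot v+1\ot\Bigl(a+B-\sum_k\langle x_k,a_k\rangle\Bigr)v\,.
\end{equation*}
Taking the trace in \eqref{etau} at the origin gives $\sum_k\langle x_k,a_k\rangle=\tr\ad a-\tr B$. So in $\cV(\Pi,U)$ the scalar terms cancel, and
\begin{equation*}
\xi(1\ot v)=-a\ot v+1\ot(a+B)v\,,\qquad v\in\Pi\ot U\,.
\end{equation*}
Thus $\cK_0$ acts on $1\ot\Pi\ot U$ through \eqref{ek0}. By \eqref{eell}, we also get $\ti b(1\ot v)=1\ot bv$ for $b\in\dd$. This yields a homomorphism
\begin{equation*}
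\Pi\boxtimes M(U)=\Ind_{\ti\dd\oplus\cK_0}^{\ti\cK}(\Pi\boxtimes U)\to\cV(\Pi,U)\,.
\end{equation*}
By \eqref{eell}, the subalgebra $\dd$ is complementary to $\ti\dd\oplus\cK_0$ in $\ti\cK$. Hence both sides are freely generated over $H$ by $\Pi\ot U$, and the map is bijective.
\end{proof}

\begin{proposition}\label{pred}
The finite irreducible $\Kd$-modules are the modules $\Pi\boxtimes\overline M(U)$, with $\Pi$ and $U$ irreducible and $U$ nontrivial. Such a module determines $\Pi$ and $U$ up to isomorphism.
\end{proposition}
\begin{proof}
Let $V$ be finite and irreducible. The vectors killed by $\cK$ form a proper submodule, which must be zero. By Proposition~\ref{pquote}, for large $n$ the space $V'$ of vectors killed by $\cK_n$ is nonzero and finite dimensional. It is stable under $\ti\dd\oplus\cK_0$. Choose an eigenvalue $c$ of $I$ on $V'$ such that none of $c-1,c-2,\dots$ is an eigenvalue. Since $\fk_j$ lowers eigenvalues by $j$, the $c$-eigenspace consists of singular vectors. It contains an irreducible $(\ti\dd\oplus\fk_0)$-submodule $\Pi\boxtimes U$. Then $V$ is a quotient of $\Pi\boxtimes M(U)$, so $V\simeq\Pi\boxtimes\overline M(U)$.

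Conversely, $\Pi\boxtimes\overline M(U)$ has no nonzero proper submodules, and it is finite by Proposition~\ref{pind}. The action of $\cK$ on it is zero exactly when $U$ is the trivial module $U_0$. Finally, $\Pi\boxtimes U$ is recovered as the lowest eigenspace of $I$.
\end{proof}

\section{The Contact Pseudo de Rham Complex}\label{srumin}

In this section we construct the complex that appears in the classification. The construction is Rumin's \cite{Ru}, carried over to pseudoforms in \cite{BDK2}. Presenting it as a subquotient of the de Rham complex (cf.\ \cite{BEGN}) makes the equivariance of the differentials automatic. Fix an irreducible $\Pi$, and write $\cV^\Pi_c=\cV(\Pi,U_c)$.

Let $C^n=\cT(\Pi',\ext^n\dd^*)$, with the differential \eqref{ed}. Since $\fp$ preserves the line $\kk\theta$, the space $F^n=\theta\wedge C^{n-1}$ is a $\Kd$-submodule of $C^n$, and
\begin{equation*}
C^n/F^n=\cT(\Pi',\ext^n\db^*)\,,\qquad
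F^n=\cT(\Pi',\kk\theta\ot\ext^{n-1}\db^*)\,.
\end{equation*}
In both cases $\fp$ acts through $\cspd$, with $I$ acting as $-n$ and $-n-1$, respectively. By \eqref{ed}, $\di(\theta\wedge\alpha)=\omega\wedge\alpha-\theta\wedge\di\alpha$. So the map $\delta_n\colon F^n\to C^{n+1}/F^{n+1}$ induced by $\di$ is multiplication by $\omega$. By Lemma~\ref{lsp}(ii), it is injective for $n\le N$ and surjective for $n\ge N$, and
\begin{equation}\label{eterms}
\begin{aligned}
\coker\delta_{n-1}&=\cV^\Pi_{2N+2-n}\,,&\qquad&0\le n\le N\,,\\
\ker\delta_n&=\cV^\Pi_{2N+1-n}\,,&&N<n\le 2N+1\,.
\end{aligned}
\end{equation}
As $\delta_N$ is bijective, for each $\alpha\in C^N$ there is a unique $\beta\in F^N$ such that $\diru\alpha:=\di(\alpha-\beta)$ lies in $F^{N+1}$. Being closed, $\diru\alpha$ lies in $\ker\delta_{N+1}$.

\begin{proposition}\label{prumin}
The maps $\di$ and $\diru$ induce an exact sequence of\/ $\Kd$-modules
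\begin{equation}\label{erumin}
0\to\cV^\Pi_{2N+2}\xrightarrow{\di}\cdots\xrightarrow{\di}\cV^\Pi_{N+2}
\xrightarrow{\diru}\cV^\Pi_N\xrightarrow{\di}\cdots\xrightarrow{\di}\cV^\Pi_0\,,
\end{equation}
in which every map $\cV^\Pi_{c^+}\to\cV^\Pi_c$ is nonzero.
\end{proposition}
\begin{proof}
Filter $C$ by the degree in $H$ minus the degree of forms. The associated graded complex is the Koszul complex of the symmetric algebra of $\dd$, tensored with $\Pi'$. Hence $C$ has no cohomology in degrees $\le2N$.

Let $G=\bigoplus_{n\le N}F^n$. The injectivity of $\delta_n$ for $n\le N$ shows that $\di$ is injective on $G$ and that $\di G$ meets $\bigoplus_n F^n$ trivially. So $Y=G\oplus\di G$ is an acyclic subcomplex. Put $Z^n=C^n$ for $n\le N$, and $Z^n=Y^n\oplus\ker\delta_n$ for $n>N$. Then $Z$ is a subcomplex, because $\di(\ker\delta_n)\subset\ker\delta_{n+1}$ and $\di\alpha=\di\beta+\diru\alpha$ for $\alpha\in C^N$.

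The quotient $C/Z$ is acyclic too. Indeed, for $n>N$ the surjectivity of $\delta_{n-1}$ lets us represent any cohomology class of degree $n$ by some $\alpha\in F^n$. Then $\di\alpha\in Z^{n+1}\subset F^{n+1}$, so $\alpha\in\ker\delta_n\subset Z^n$. Thus $Z/Y$ is a complex of $\Kd$-modules with the same cohomology as $C$. By \eqref{eterms}, it is the sequence \eqref{erumin}.

If the map leaving $\cV^\Pi_{c^+}$ were zero, the preceding term would map onto $\cV^\Pi_{c^+}$. This is impossible, since $c^+$ is not an eigenvalue of $I$ on that term.
\end{proof}

The sequence \eqref{erumin} is the \emph{twisted contact pseudo de Rham complex}. In \cite{BDK2} the twist by $\Pi'$ is applied after the reduction rather than before it. The result is the same: each differential is a sum of compositions of $\di$ with maps having constant coefficients, and twisting is an additive functor that just tensors the latter with $\id_{\Pi'}$.

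\section{Submodules of Induced Modules}\label{ssub}

This section is the core of the proof. We introduce the operator $\Psi$, evaluate it on singular vectors, and use it to find the minimal submodule of $M(U)$. Sums over $i,j$ run from $1$ to $2N$.

\subsection{The operator $\Psi$}

Put $z^k=-z_{N+k}$ and $z^{N+k}=z_k$ for $1\le k\le N$, so that $\{z^i,z_j\}=\delta^i_j$. The elements $L_1$ and $y_i=L_{z^i}$ form a basis of $\fn$, and
\begin{equation}\label{eheis}
\sum_iy_iL_{z_i}=\sum_{k=1}^N[L_{z_k},L_{z_{N+k}}]=NL_1\,.
\end{equation}
The algebra $A=\cU(\fn)$ acts on polynomials through the bracket \eqref{ebr}. Here $L_1$ acts as $2\pd_t$, and $y_i$ acts as
\begin{equation*}
D_i=\pd/\pd z_i+z^i\pd_t\,.
\end{equation*}

For $a\in A$ and a polynomial $f$, let $(a,f)$ be the constant term of $a\cdot f$. Only constants are killed by $\pd_t$ and all $D_i$. By induction on $r$, every nonzero $f\in\cO_r$ is therefore sent to a nonzero constant by some element of $A_r$. As $\dim A_r=\dim\cO_r$, the pairing between these spaces is perfect. Let $\{a_\nu\}$ and $\{f_\nu\}$ be dual homogeneous bases of $A$ and $\bigoplus_r\cO_r$. The identity $(a,y\cdot f)=(ay,f)$ means that
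\begin{equation}\label{einv}
\sum_\nu a_\nu\ot[y,L_{f_\nu}]=\sum_\nu a_\nu y\ot L_{f_\nu}\,,\qquad y\in\fn\,.
\end{equation}

For a conformal $\cK$-module $M$, define $\Phi\colon M\to A\ot M$ and $\Psi\colon M\to M$ by
\begin{equation*}
\Phi(m)=\sum_\nu\Delta(a_\nu)\,(1\ot L_{f_\nu}m)\,,\qquad
\Psi m=(\varepsilon\ot\id)\,\Phi(m)=\sum_\nu a_\nu L_{f_\nu}m\,.
\end{equation*}
These sums are finite, and $\Phi(W)\subset A\ot W$ for every submodule $W$. We let $A$ act on $A\ot M$ from the right by $(a\ot m)\,b=ab\ot m$.

\begin{lemma}\label{lphi}
We have $\Phi(bm)=\Phi(m)\,S(b)$ for $b\in A$, $m\in M$. In particular, $\Psi(\fn M)=0$.
\end{lemma}
\begin{proof}
It suffices to take $b=y\in\fn$. Writing $L_{f_\nu}y=yL_{f_\nu}-[y,L_{f_\nu}]$ and using \eqref{einv}, we get
\begin{align*}
\Phi(ym)&=\sum_\nu\Delta(a_\nu)\bigl(1\ot y-\Delta(y)\bigr)(1\ot L_{f_\nu}m)\\
&=-\sum_\nu\Delta(a_\nu)\,(y\ot L_{f_\nu}m)=-\Phi(m)\,y\,.
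\end{align*}
Applying $\varepsilon\ot\id$ gives $\Psi(ym)=0$.
\end{proof}

\begin{lemma}\label{lpsi}
If $u\in M$ is singular and $Iu=cu$, then
\begin{equation}\label{epsi}
2\,\Psi u=(2N+2-c)\,L_1u+\sum_{i,j}y_iy_jL_{z_iz_j}u\,.
\end{equation}
\end{lemma}
\begin{proof}
Only the $f_\nu$ of weight at most $2$ contribute to $\Psi u$. The corresponding part of $\sum a_\nu\ot f_\nu$ is
\begin{equation*}
1\ot1+\sum_iy_i\ot z_i+\frac12\,L_1\ot t+\frac12\sum_{i,j}y_iy_j\ot z_iz_j\,.
\end{equation*}
To see this, one checks that $\sum(a_\nu,f)f_\nu=f$ in weights $\le2$. If $f$ does not involve $t$, this is Taylor's formula. For $f=t$ it holds because $D_iD_jt=\{z^i,z^j\}$ is skew-symmetric in $i,j$. Now use \eqref{eheis} and $L_tu=-cu$.
\end{proof}

\subsection{The exceptional modules}

The next lemma is the source of the list in Definition~\ref{dexc}.

\begin{lemma}\label{lcomp}
Let $U=(R,c)$ be an irreducible $\cspd$-submodule of a conformal $\cK$-module, consisting of singular vectors. If\/ $\fk_2\,\Psi U=0$, then $U$ is exceptional.
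\end{lemma}
\begin{proof}
Let $f\in\cO_4$ and $u\in U$. Apply $L_f$ to \eqref{epsi} and move it past $L_1$, $y_i$ and $y_j$. Since $\fk_1$ and $\fk_2$ kill $U$, what remains is
\begin{equation}\label{erel}
0=-2(2N+2-c)\,L_{\pd_tf}\,u+\sum_{i,j}L_{D_jD_if}\,L_{z_iz_j}u\,.
\end{equation}

For $f=z_1^4$ this reads $12\,(L_{z_1^2})^2u=0$. The element $L_{z_1^2}$ is a root vector for the long root $2\epsilon_1$. By $\mathfrak{sl}_2$-theory, the eigenvalues of its coroot on $R$ lie in $\{0,\pm1\}$. So the highest weight $\sum\lambda_k\epsilon_k$ of $R$ satisfies $1\ge\lambda_1\ge\dots\ge\lambda_N\ge0$. That is, $R=R(\pi_p)$ for some $0\le p\le N$.

For $f=t^2$ we have $D_jD_if=2z^iz^j+2t\{z^j,z^i\}$. The second summand is skew-symmetric and drops out of \eqref{erel}, which becomes
\begin{equation*}
0=4c(2N+2-c)\,u+2\,\Omega u\,,\qquad \Omega=\sum_{i,j}L_{z^iz^j}L_{z_iz_j}\,.
\end{equation*}
The element $\Omega$ comes from an invariant tensor in $\spd\ot\spd$, so it is a multiple of the Casimir element. On the module $R(\pi_1)$ of linear polynomials it acts by
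\begin{equation*}
\Omega z^k=-2\sum_j\{z^kz^j,z_j\}=-2(2N+1)\,z^k\,.
\end{equation*}
By Lemma~\ref{lsp}(i), it acts on $R(\pi_p)$ as $-2p(2N+2-p)$. Hence $c(2N+2-c)=p(2N+2-p)$, so $c=p$ or $c=2N+2-p$.
\end{proof}

\subsection{The minimal submodule}

Now let $M=M(U)$, with $U=(R,c)$ irreducible. The pairing $(\,,)$ is $\spd$-invariant, so $\Psi\colon U\to M_2$ commutes with $\spd$.

\begin{lemma}\label{lmin}
Every nonzero submodule $W\subset M(U)$ contains $\Psi U$.
\end{lemma}
\begin{proof}
Take $0\ne w\in W\cap M_r$ for some $r$, and write $w=\sum_kb_ku_k$, where $\{b_k\}$ is a basis of $A_r$ and $u_k\in U$. By Lemma~\ref{lphi}, the element $\sum_k\Phi(u_k)S(b_k)=\Phi(w)$ lies in $A\ot W$. Its component in $A_r\ot M$ is $\sum_kS(b_k)\ot\Psi u_k$, so $\Psi u_k\in W$ for all $k$. Thus $\{u\in U\mid\Psi u\in W\}$ is a nonzero $\spd$-submodule of $U$, and it equals $U$.
\end{proof}

\begin{corollary}\label{cexc}
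Let $W$ be a nonzero proper submodule of $M(U)$. Then $U$ is exceptional, and so is every irreducible $\cspd$-submodule $U'$ of the lowest nonzero graded component of\/ $W$.
\end{corollary}
\begin{proof}
Both $U$ and $U'$ consist of singular vectors. Lemma~\ref{lmin} gives $\fk_2\Psi U\subset W\cap M_0=0$. Since $U'\subset\fn M$, Lemma~\ref{lphi} gives $\Psi U'=0$. So Lemma~\ref{lcomp} applies to both.
\end{proof}

\begin{theorem}\label{tcore}
{\rm(i)} If $U$ is not exceptional, or if $U=U_{2N+2}$, then $M(U)$ is simple.

{\rm(ii)} Let $U=U_c$ with $c\ne2N+2$, and let $Q$ be the image of a nonzero homomorphism $M(U_{c^+})\to M(U_c)$. Then $Q$ lies in every nonzero submodule of $M(U_c)$. In particular, $Q$ is simple.
\end{theorem}
\begin{proof}
(i) This follows from Corollary~\ref{cexc}. In the case $U=U_{2N+2}$, the eigenvalue of $I$ on $U'$ would exceed $2N+2$, and no exceptional module has such an eigenvalue.

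(ii) The element $L_1$ and the products $y_iy_j+y_jy_i$ $(i\le j)$ are linearly independent in $A$. So by \eqref{epsi}, $\Psi U$ can vanish only if $c=2N+2$. In our case, therefore, $\Psi U\simeq(R,c+2)$. Let $W$ be the submodule generated by $\Psi U$. By Lemma~\ref{lmin}, it lies in every nonzero submodule, including $Q$. We must show that $W=Q$.

Suppose that $W\neq Q$. The lowest eigenspace of $I$ in $Q$ is a copy of $U_{c^+}$ that generates $Q$, so $W$ meets it trivially. Thus all eigenvalues of $I$ on $W$ are at least $c^++1$. As $c+2$ is one of them, we get $c^+=c+1$, and $\Psi U$ lies in the lowest component of $W$. By Corollary~\ref{cexc}, both $(R,c)$ and $(R,c+2)$ are exceptional. This forces $c+(c+2)=2N+2$, i.e., $c=N$. But $N^+=N+2$, a contradiction.
\end{proof}

\begin{remark}\label{rinf}
Lemma~\ref{lmin} and equation \eqref{erel} do not use the finite dimensionality of $R$. If $R$ is any simple $\spd$-module and $M(R,c)$ is not simple, then \eqref{erel} with $f=z^4$ gives $(L_{z^2})^2=0$ on $R$ for all $z\in\cO_1$. Since $\spd$ has a basis of elements $L_{z^2}$, the Poincar\'e--Birkhoff--Witt theorem shows that $\dim R<\infty$. So $M(R,c)$ is simple whenever $\dim R=\infty$, as stated in \cite{Ko,BDK2}.
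\end{remark}

\section{Classification of Finite Irreducible Modules}\label{sclass}

It remains to put the pieces together. We begin with the main theorem of \cite{BDK2}.

\begin{theorem}[Bakalov--D'Andrea--Kac]\label{tmain}
Let $\Pi$ run over the isomorphism classes of finite-dimensional irreducible $\dd$-modules. The following $\Kd$-modules are finite and irreducible, and every finite irreducible $\Kd$-module is isomorphic to exactly one of them.

{\rm(i)} The tensor modules $\cV(\Pi,U)$, where $U$ runs over the isomorphism classes of nontrivial finite-dimensional irreducible $\cspd$-modules other than $(R(\pi_p),p)$ and $(R(\pi_p),2N+2-p)$, $1\le p\le N$.

{\rm(ii)} The images $\diru\cV^\Pi_{N+2}$ and $\di\cV^\Pi_n$ of the differentials of \eqref{erumin}, where $1\le n\le2N+1$ and $n\ne N+1,N+2$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pred}, we only have to identify $\Pi\boxtimes\overline M(U)$ for each $U\ne U_0$. The modules $U$ in (i) are the non-exceptional ones together with $U_{2N+2}$. For them $\overline M(U)=M(U)$ by Theorem~\ref{tcore}(i), and $\Pi\boxtimes M(U)\simeq\cV(\Pi,U)$ by Proposition~\ref{pind}.

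The remaining cases are $U=U_n$ with $1\le n\le2N+1$, $n\ne N+1$. Write $n=c^+$. By Propositions~\ref{pind} and~\ref{prumin}, the differential $\cV^\Pi_n\to\cV^\Pi_c$ has the form $\id\ot\phi$, where $\phi\colon M(U_n)\to M(U_c)$ is nonzero. The image of $\phi$ is simple by Theorem~\ref{tcore}(ii), hence isomorphic to $\overline M(U_n)$. So the image of the differential is $\Pi\boxtimes\overline M(U_n)$.
\end{proof}

The submodules of the tensor modules \cite[Theorem 9.1]{BDK2} and Kostrikin's list of singular vectors \cite{Ko} now follow as well.

\begin{corollary}\label{csing}
Let $\Pi$ and $U$ be irreducible.

{\rm(i)} The module $\cV(\Pi,U)$ is reducible if and only if $U=U_c$ with $c\ne2N+2$. In that case its only nonzero proper submodule is the image of\/ $\cV^\Pi_{c^+}$.

{\rm(ii)} The module $M(U)$ has nonzero singular vectors of positive degree in exactly the same cases. They form one copy of $U_{c^+}$, which lies in degree $2$ if $c=N$ and in degree $1$ otherwise.
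\end{corollary}
\begin{proof}
(i) By Theorem~\ref{tcore}(i), we may assume that $U=U_c$ with $c\neq 2N+2$. The image $\Pi\boxtimes Q$ of $\cV^\Pi_{c^+}$ is nonzero, and it is proper because $c^+>c$. It lies in every nonzero submodule by Theorem~\ref{tcore}(ii), so it suffices to show that it is maximal. For $c>0$, exactness identifies the quotient with the image of the next differential, which is irreducible. For $c=0$, we have $\dim U_1=2N=\dim M_1$, so $Q\supset M_1$. As $\fk_{-1}$ generates $\fn$, it follows that $Q=\bigoplus_{r>0}M_r$.

(ii) Homogeneous components of singular vectors are singular. A nonzero singular vector in $M_r$, $r>0$, generates a submodule whose lowest degree is $r$. By (i), this submodule is $Q$. So the singular vectors of positive degree are exactly the elements of the lowest component of $Q$, which is a copy of $U_{c^+}$ in degree $c^+-c$.
\end{proof}

\end{document}
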